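# Precise free energy asymptotics for mean-field and Gaussian variational approximation in singular models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal evidence lower bound, up to a bounded remainder, for mean-field, Gaussian and log-concave variational approximation in analytic singular models. The penalty is a rational multiple of $\log n$, given by a linear program in the Taylor exponents of the Kullback–Leibler function. This identifies exactly when variational approximation recovers the leading term of the log marginal likelihood. We evaluate the penalty for linear networks of any depth and for one-hidden-layer tanh networks, and deduce consistent selection of their widths.

*AMS subject classifications.* Primary 62F15; secondary 62F12, 14P15.

*Key words and phrases.* Evidence lower bound, model selection, Newton polyhedron, real log canonical threshold, singular learning theory.

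## 1. Introduction

Mixtures, factor models and neural networks are singular: their Fisher information can degenerate at the true distribution. Watanabe [20] showed that the marginal likelihood of such a model carries the penalty $\lambda_0\log n-(m-1)\log\log n$, where $\lambda_0$ is a real log canonical threshold and $m$ is its multiplicity. In practice the marginal likelihood is often replaced by a variational lower bound, for which no corresponding general formula has been available. We provide one for the mean-field and Gaussian families.

The closest earlier result is due to Bhattacharya, Pati and Plummer [3]. They proved that mean-field approximation recovers $\lambda_0$ when the Kullback–Leibler function is a monomial; see also [16]. Zhang and Yang [22] asked what happens for a general singular model. Calculations for reduced rank regression [15], mixtures [18, 19] and nonnegative matrix factorization [9] show that a variational coefficient can exceed $\lambda_0$. As Wei and Lau [21] observe, such coefficients have been found one model at a time.

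Our theorem gives the coefficient for analytic models in their original parametrization. For the unrestricted mean-field family it is the smallest reciprocal Newton distance over the set of true parameters. For Gaussians with full covariance, one also minimizes over rotations of the axes. The remainder is bounded in probability, so there is never a $\log\log n$ term. Unlike the thresholds needed for the singular BIC [6], these coefficients involve no resolution of singularities.

Newton polyhedra have been used to bound $\lambda_0$ from above since the work of Varchenko [17]; see Lin [13] for the statistical setting. We show that this classical bound is the exact mean-field answer. Optimization of the Newton distance over linear coordinates occurs in harmonic analysis [10], where Gressman [8] also relates the size of convex sets to Newton polytopes and invariant theory. Our lower bound extends to product measures a one-dimensional inequality of Gressman [7], which builds on [5]. The network calculations use a uniqueness argument of Kempf [11].

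The results concern the global optimum over distributions of the parameter. They do not cover schemes that factorize latent labels from the parameter, or unrestricted factors of dimension greater than one. Nor do they cover priors that vanish at true parameters, which [3] allows in the monomial case.

Section 2 describes the variational families, and Section 3 states the main theorem. Section 4 gives its consequences for evidence approximation and model selection. Proofs are in Sections 5 and 6.

## 2. Variational approximation for singular models

Let $\ell_n(w)$, $w\in W\subseteq\mathbb R^d$, be the log-likelihood of a sample of size $n$. Let $\ell_n^0$ be the log-likelihood of the true distribution, and let $\varphi$ be the prior density. The *variational free energy* of a density $q$ on $W$ is
$$
F_n(q)=E_q\{\ell_n^0-\ell_n(w)\}+\mathrm{KL}(q\,\|\,\varphi).
$$
The evidence lower bound is $\ell_n^0-F_n(q)$. If $\Pi_n$ is the posterior and $F_n^{\rm B}=-\log\int e^{\ell_n-\ell_n^0}\varphi$ is the Bayes free energy, then
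$$
F_n(q)=F_n^{\rm B}+\mathrm{KL}(q\,\|\,\Pi_n). \tag{2.1}
$$
For a family $\mathcal Q$ we write $F_n(\mathcal Q)=\inf_{q\in\mathcal Q}F_n(q)$.

The set $W$ will be either a compact box or $\mathbb R^d$. Fix a partition $\mathcal B$ of the coordinates into blocks, and define two families.

- $\mathcal G_{\mathcal B}$ consists of the Gaussian densities with block-diagonal covariance, conditioned to lie in $W$.
- $\mathcal P_{\mathcal B}$ consists of the densities on $W$ under which the blocks are independent, and each block either has a log-concave density or has independent coordinates in some orthonormal basis.

Then $\mathcal G_{\mathcal B}\subset\mathcal P_{\mathcal B}$. When all blocks are singletons, $\mathcal P_{\mathcal B}$ is the *mean-field family* of all product densities. When there is one block, $\mathcal G_{\mathcal B}$ is the *full Gaussian family*.

## 3. Asymptotic free energy results

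Let $K:W\to[0,\infty)$ be the Kullback–Leibler divergence from the truth to the model, or any function that satisfies the conditions below. Put $W_0=\{w\in W:K(w)=0\}$. We assume, for some constant $C$:

**(A1)** One of the following holds.

- (a) $W$ is a compact box, $K$ is real analytic on a neighborhood of $W$, and $C^{-1}\le\varphi\le C$ on $W$.
- (b) $W=\mathbb R^d$, $K$ is a polynomial, and $C^{-1}e^{-C|w|^2}\le\varphi(w)\le Ce^{-|w|/C}$.

**(A2)** $W_0$ is nonempty and $K$ is not identically zero.

**(A3)** There are random variables $\Xi_n=O_p(1)$ such that, with probability tending to one, for all $w\in W$,
$$
C^{-1}nK(w)-\Xi_n\le \ell_n^0-\ell_n(w)\le CnK(w)+\Xi_n .
$$

Condition (A3) is implied by
$$
\sup_{w\notin W_0}\frac{|\ell_n^0-\ell_n(w)-nK(w)|}{\{nK(w)\}^{1/2}}=O_p(1).
$$
For independent, identically distributed data and compact $W$, this bound holds under Watanabe's Fundamental Conditions I and II, by his standard form of the likelihood ratio [20, Chapter 6].

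For a set $S$ of multi-indices, define
$$
\nu(S)=\inf\Big\{\sum_{i=1}^d a_i:\ a\in[0,\infty)^d,\ \ a\cdot\alpha\ge1\text{ for all }\alpha\in S\Big\}. \tag{3.1}
$$
By linear programming duality, $1/\nu(S)$ is the *Newton distance* of $S$. This is the least $t$ for which $(t,\dots,t)$ lies in $\operatorname{conv}(S)+[0,\infty)^d$.

Let $\mathcal O$ be the group of orthogonal matrices that are block diagonal for $\mathcal B$. Let $S(w,O)$ be the set of exponents with nonzero coefficient in the Taylor series of $u\mapsto K(w+Ou)$ at $u=0$. Put
$$
\lambda_{\mathcal B}=\min_{w\in W_0}\ \min_{O\in\mathcal O}\ \nu\{S(w,O)\}. \tag{3.2}
$$
We write $\lambda_{\rm MF}$ for the value with singleton blocks, where one may take $O=I$, and $\lambda_{\rm G}$ for the value with one block. Clearly $\lambda_{\rm G}\le\lambda_{\mathcal B}\le\lambda_{\rm MF}$. Our last assumption is vacuous in case (b) and for the mean-field family.

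**(A4)** In case (a), if some block has more than one coordinate, then the minimum in (3.2) is attained at an interior point of $W$.

**Theorem 3.1.** *Under (A1) and (A2), the minimum in (3.2) is attained and is a positive rational number. If (A3) and (A4) also hold, then every family $\mathcal Q$ with $\mathcal G_{\mathcal B}\subseteq\mathcal Q\subseteq\mathcal P_{\mathcal B}$ satisfies*
$$
F_n(\mathcal Q)=\lambda_{\mathcal B}\log n+O_p(1). \tag{3.3}
$$

**Remark.** The rate (3.3) is attained by a Gaussian centered at a minimizing $w$, with principal axes $O$ and standard deviations $n^{-a_i}$. Arbitrary one-dimensional factors therefore improve on Gaussian factors by only a bounded amount. The same is true of arbitrary log-concave densities relative to full Gaussians.

The parametrization matters even when $W_0$ is smooth. For $K=(w_1w_2-1)^2$ one has $\lambda_0=1/2$, whereas Theorem 4.2 below gives $\lambda_{\rm G}=3/4$ and $\lambda_{\rm MF}=1$.

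Condition (A4) cannot be omitted. For $K=(w_1+w_2)^2$ on $[0,1]^2$, formula (3.2) with one block gives $1/2$, although $\lambda_0=1$.

## 4. Evidence approximation and model selection

In case (a), $\int_We^{-tK}\asymp t^{-\lambda_0}(\log t)^{m-1}$ as $t\to\infty$; see [20] or [13, Theorem 2.10]. By (A3), $F_n^{\rm B}=\lambda_0\log n-(m-1)\log\log n+O_p(1)$. Combining this with (2.1) and (3.3) answers the question in [22].

**Corollary 4.1.** *Under the conditions of Theorem 3.1, in case (a),*
$$
\inf_{q\in\mathcal Q}\mathrm{KL}(q\,\|\,\Pi_n)=(\lambda_{\mathcal B}-\lambda_0)\log n+(m-1)\log\log n+O_p(1).
$$
*In particular, mean-field approximation recovers the term $\lambda_0\log n$ if and only if the Newton distance of $K$, in the given coordinates, equals $1/\lambda_0$ at some point of $W_0$. Its error is bounded in probability if and only if, in addition, $m=1$.*

The criterion holds when $K$ is a monomial. It also holds when $K$ is a sum of squares that is nondegenerate, in the sense of [13, Theorem 1.3], at an interior point attaining $\lambda_0$.

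Finite mixtures do not repair a failure of the criterion. A mixture $q=\sum_{j\le J}\pi_jq_j$ of members of $\mathcal Q$ satisfies $q\ge\pi_jq_j$, whence $F_n(q)\ge F_n(\mathcal Q)-\log J$. Bounded error thus requires $J$ to be of order at least $n^{\lambda_{\mathcal B}-\lambda_0}(\log n)^{m-1}$.

We now evaluate (3.2) for two classes of regression models. In both, the inputs $X_i$ are independent and identically distributed, and the errors $\varepsilon_i$ are independent standard normal, independent of the inputs.

The *linear network* of depth $L\ge2$ is
$$
Y_i=A_L\cdots A_1X_i+\varepsilon_i ,
$$
where $A_l$ is an unrestricted $H_l\times H_{l-1}$ matrix. Suppose that the prior is Gaussian and that $E(X_1X_1^T)$ is finite and positive definite. Let the true coefficient matrix $M$ have rank $r\le\min_lH_l$. Take $K=\|f\|^2$, with $f=A_L\cdots A_1-M$ and the Frobenius norm. Since
$$
\ell_n^0-\ell_n=\tfrac12\sum_i|fX_i|^2-\sum_i\varepsilon_i^TfX_i
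\quad\text{and}\quad
\Big\|\sum_i\varepsilon_iX_i^T\Big\|=O_p(n^{1/2}),
$$
conditions (A1)–(A4) hold, in case (b).

**Theorem 4.2.** *For the linear network,*
$$
\lambda_{\rm MF}=\frac12\Big\{r\sum_{l=0}^LH_l-r^2+\min_{1\le l\le L}(H_{l-1}-r)(H_l-r)\Big\},\qquad
\lambda_{\rm G}=\lambda_{\rm MF}-\frac{(L-1)r^2}{4}.
$$
*The partition with one block for each layer has coefficient $\lambda_{\rm MF}$.*

For $L=2$, the first formula agrees with the value obtained for Gaussian factors in [15]. The threshold $\lambda_0$ is half the codimension of $W_0$ [1, 12], and so it never exceeds $H_0H_L/2$. When $r\ge1$, both variational coefficients grow without bound in the depth and in the hidden widths. For example, five layers of width 10 with $r=5$ give $\lambda_{\rm MF}=150$ and $\lambda_{\rm G}=125$, while $\lambda_0\le50$.

The *tanh network* is
$$
Y_i=\sum_{h=1}^H\theta_h\tanh(b_h^TX_i)+\varepsilon_i ,
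$$
where $X_i\in\mathbb R^p$ has a density with bounded support. Let the true regression function have this form with $r\le H$ units. Its coefficients $\theta_h$ are nonzero, and its vectors $b_h$ are nonzero and distinct up to sign.

Let $W$ be a compact box whose interior contains a point consisting of the $r$ true units and $H-r$ units with $\theta_h=0$. Let $\varphi$ be as in case (a), and let $K$ be the Kullback–Leibler function. The regression function extends holomorphically near $W$, boundedly in $x$, so Watanabe's conditions and (A1)–(A3) hold.

**Theorem 4.3.** *For the tanh network and every partition $\mathcal B$, condition (A4) holds and $\lambda_{\mathcal B}=(H+rp)/2$.*

Here full covariance leaves the coefficient unchanged. For $p=1$ and $r=0$ the variational coefficient is $H/2$, whereas $\lambda_0$ is of order $H^{1/2}$ [2].

Finally, suppose that a model is chosen from a finite list by maximizing the evidence lower bound. A model that satisfies (A3) with $\inf K>0$ has free energy of order at least $n$. This applies to the networks above when they are too narrow to represent the truth. Among models satisfying (A1)–(A4), Theorem 3.1 shows that one with the smallest coefficient is selected with probability tending to one.

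For $r\ge1$, the coefficients in Theorems 4.2 and 4.3 increase strictly with every hidden width. Hence, in either class, the network whose hidden widths all equal $r$ is selected consistently, provided that it is on the list.

## 5. Proof of Theorem 3.1

We first reduce the theorem to two deterministic bounds. The lower bound occupies Sections 5.2–5.5, and the upper bound is proved in Section 5.6.

### 5.1. Notation and reduction

Write $\lambda=\lambda_{\mathcal B}$, $K_O(u)=K(Ou)$ and $h(q)=-\int q\log q$. Positive constants $c$ and $C$ may change from line to line, and do not depend on $t$, $q$ or $O$.

By Dickson's lemma, $S(w,O)$ has finitely many minimal elements in the coordinatewise order. They form a set $S_{\min}(w,O)$ with the same value of $\nu$. This set is nonempty, because $K$ is analytic and not identically zero.

For $w\in W_0$, (3.1) is therefore a finite, feasible linear program with integer data. Its value is attained, positive and rational. For $w\notin W_0$, the set $S_{\min}(w,O)$ is $\{0\}$ and $\nu=\infty$.

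The derivatives indexed by $S_{\min}(w,O)$ remain nonzero near $(w,O)$, so $\nu\{S(w,O)\}$ is lower semicontinuous. In case (a), compactness shows that the minimum in (3.2) is attained. In case (b), only finitely many sets $S(w,O)$ occur. This proves the first assertion of the theorem.

Put $G_t(q)=tE_qK+\mathrm{KL}(q\|\varphi)$. On the event in (A3), every $q$ satisfies
$$
G_{n/C}(q)-\Xi_n\le F_n(q)\le G_{Cn}(q)+\Xi_n.
$$
It is thus enough to prove, for $t\ge1$, that
$$
\inf_{q\in\mathcal P_{\mathcal B}}G_t(q)\ge\lambda\log t-C,\qquad
\inf_{q\in\mathcal G_{\mathcal B}}G_t(q)\le\lambda\log t+C. \tag{5.1}
$$

In both cases of (A1), $\varphi(w)\le Ce^{-|w|/C}$. Hence any $q$ with $G_t(q)<\infty$ has finite mean and finite entropy. Moreover $G_t(q)\ge\Psi_{t,\kappa}(q)-C$ for some $\kappa>0$, where
$$
\Psi_{t,\kappa}(q)=tE_qK+\kappa E_q|w|-h(q).
$$
We shall show that, for every $\kappa>0$, every $t>0$ and all such $q\in\mathcal P_{\mathcal B}$,
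$$
\Psi_{t,\kappa}(q)\ge\lambda\log t-C_\kappa . \tag{5.2}
$$

### 5.2. An entropy inequality for product densities

The averaging against Vandermonde weights in the next proof is taken from [7], where it is carried out in one dimension.

**Lemma 5.1.** *Let $g$ be smooth on a neighborhood of a bounded box $R$, with $|\partial^\alpha g|\ge\delta$ on $R$. Let $q=q_1\otimes\cdots\otimes q_d$ be a density on $R$ with finite entropy, and put $\sigma_i=e^{h(q_i)}$. Then*
$$
E_q|g|\ge c_\alpha\,\delta\,\sigma^\alpha ,\qquad\text{where }\sigma^\alpha=\prod_i\sigma_i^{\alpha_i}
$$
*and $c_\alpha>0$ depends only on $\alpha$.*

*Proof.* Let $Z\sim q_i$, and let $z_1,\dots,z_k$ be real numbers. Put $D(z)=\min_l|z-z_l|$ and $s=ED(Z)>0$. Gibbs' inequality gives
$$
h(q_i)\le 1+\log\int_{\mathbb R}e^{-D(z)/s}\,dz\le\log(2eks).
$$
Hence, by Jensen's inequality,
$$
E\prod_{l=1}^k|Z-z_l|\ge s^k\ge\Big(\frac{\sigma_i}{2ek}\Big)^k. \tag{5.3}
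$$

Take independent variables $Z_{ij}\sim q_i$, for $1\le i\le d$ and $0\le j\le\alpha_i$. The tensor product divided difference of $g$ at these nodes is
$$
\sum_{j_1,\dots,j_d}g(Z_{1j_1},\dots,Z_{dj_d})\prod_{i=1}^d\ \prod_{l\ne j_i}(Z_{ij_i}-Z_{il})^{-1}.
$$
By the Hermite–Genocchi formula, applied in each variable, it is an average of $\partial^\alpha g/\alpha!$ over $R$. As $\partial^\alpha g$ has constant sign on $R$, its absolute value is at least $\delta/\alpha!$.

Let $V_i=\prod_{j<l}|Z_{ij}-Z_{il}|$, and let $V_i^{(j)}$ be the same product with $Z_{ij}$ omitted. Empty products equal one. Multiplication by $\prod_iV_i$ gives
$$
\frac{\delta}{\alpha!}\prod_iV_i\le\sum_{j_1,\dots,j_d}|g(Z_{1j_1},\dots,Z_{dj_d})|\prod_iV_i^{(j_i)} .
$$
In each summand the factors are independent, and the argument of $g$ has density $q$. With $v_i=EV_i^{(0)}\in(0,\infty)$, we obtain
$$
\frac{\delta}{\alpha!}\prod_iEV_i\le E_q|g|\prod_i(\alpha_i+1)v_i .
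$$
For $\alpha_i\ge1$, integrating first over $Z_{i0}$ and using (5.3) shows that $EV_i\ge v_i\{\sigma_i/(2e\alpha_i)\}^{\alpha_i}$. For $\alpha_i=0$ we have $EV_i=v_i=1$. The factors $v_i$ cancel, which proves the lemma. ∎

### 5.3. Lower bound on a cube

Let $R$ be an axis-parallel cube of side at most one. Let $S$ be a finite set with $\nu(S)\ge\lambda$, and suppose that $|\partial^\alpha K_O|\ge\delta$ on $R$ for all $\alpha\in S$. Consider a product density $q$ with finite entropy, carried by $R\cap O^{-1}W$.

The numbers $\sigma_i$ of Lemma 5.1 are at most one. Put $y=\max_{\alpha\in S}\sigma^\alpha\le1$. If $y<1$, then $a_i=\log\sigma_i/\log y$ is feasible in (3.1), and so $\sum_ia_i\ge\lambda$. This says that
$$
h(q)=\sum_i\log\sigma_i\le\lambda\log y .
$$
The same inequality is trivial if $y=1$.

Since $K\ge0$ on $W$, Lemma 5.1 gives $E_qK_O\ge c\delta y$. Minimizing over $y>0$, we conclude that
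$$
tE_qK_O-h(q)\ge ct\delta y-\lambda\log y\ge\lambda\log(t\delta)-C, \tag{5.4}
$$
where $C$ depends only on $S$ and $\lambda$.

### 5.4. Covering the parameter space

We construct a finite family $\mathcal S$ of finite sets, each with $\nu(S)\ge\lambda$, that has the following property. For each $O\in\mathcal O$, the set $O^{-1}W$ is covered by nonoverlapping cubes $R_j$, each satisfying the hypotheses of Section 5.3 with some $S_j\in\mathcal S$ and $\delta_j>0$. Furthermore,
$$
\sum_j\delta_j^{-\lambda}e^{-\kappa\rho_j}\le C_\kappa,\qquad\text{where }\rho_j=\inf_{u\in R_j}|u| . \tag{5.5}
$$
For a finite family $\mathcal S$, define the continuous function
$$
\Delta(w,O)=\max_{S\in\mathcal S}\ \min_{\alpha\in S}|\partial^\alpha K_O(O^{-1}w)| .
$$

In case (a), the derivatives indexed by $S_{\min}(w,O)$ are nonzero on a neighborhood of $(w,O)$. Finitely many such neighborhoods cover $W\times\mathcal O$. Let $\mathcal S$ consist of the corresponding sets. Then $\Delta\ge2\delta$ on $W\times\mathcal O$ for some $\delta>0$. By uniform continuity, we may take the cubes of a sufficiently fine fixed grid that meet $O^{-1}W$, with $\delta_j=\delta$. Their number is bounded, so (5.5) holds.

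In case (b), let $\mathcal S$ consist of all subsets $S$ of $\{\alpha:|\alpha|\le\deg K\}$ with $\nu(S)\ge\lambda$. Then $\Delta$ is positive and semialgebraic on $\mathbb R^d\times\mathcal O$. A continuous semialgebraic function on a closed semialgebraic set has polynomial growth [4, Proposition 2.6.2]. Applied to $1/\Delta$, this gives $\Delta(w,O)\ge c(1+|w|)^{-k}$ for some $k$.

The derivatives of $K_O$ also grow polynomially, uniformly in $O$. A unit lattice cube at distance $\rho$ from the origin can therefore be cut into at most $C(1+\rho)^{k'}$ equal cubes that satisfy the hypotheses with $\delta_j\ge c(1+\rho)^{-k}$. Again (5.5) holds.

### 5.5. Completion of the lower bound

Suppose first that $u=O^{-1}w$ has independent coordinates under $q$, for some $O\in\mathcal O$. Let $\pi_j$ be the probability that $u\in R_j$. When $\pi_j>0$, let $q^j$ be the conditional density of $u$ on $R_j$. This is again a product density. By (5.4) and Jensen's inequality,
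$$
\begin{aligned}
\Psi_{t,\kappa}(q)&=\sum_j\pi_j\big\{tE_{q^j}K_O+\kappa E_{q^j}|u|-h(q^j)+\log\pi_j\big\}\\
&\ge\lambda\log t-C+\sum_j\pi_j\log\frac{\pi_j}{\delta_j^{-\lambda}e^{-\kappa\rho_j}}\\
&\ge\lambda\log t-C-\log\sum_j\delta_j^{-\lambda}e^{-\kappa\rho_j}.
\end{aligned}
$$
In view of (5.5), this proves (5.2) for such $q$.

Now let a block have a log-concave density $g$ on $\mathbb R^k$, with covariance $\Sigma$. A log-concave density with mean zero and identity covariance is at least $2^{-8k}$ on the ball of radius $1/9$ about the origin [14, Theorem 5.14]. Hence $g\ge c\tilde g$, where $\tilde g$ is uniform on a box of volume $c'(\det\Sigma)^{1/2}$ whose edges follow the eigenvectors of $\Sigma$. Also
$$
h(g)\le\tfrac12\log\det(2\pi e\Sigma)\le h(\tilde g)+C .
$$

Given $q\in\mathcal P_{\mathcal B}$, make this replacement in every log-concave block. The resulting density $\tilde q$ is of the type already treated. It satisfies $q\ge c\tilde q$ and $h(q)\le h(\tilde q)+C$. Consequently
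$$
\Psi_{t,\kappa}(q)\ge\Psi_{ct,c\kappa}(\tilde q)-C\ge\lambda\log t-C_\kappa .
$$
This proves (5.2), and with it the first part of (5.1).

### 5.6. The upper bound

Let $(w^*,O,a)$ attain the minimum in (3.1) and (3.2), with $w^*$ interior if (A4) requires it. Put $g(u)=K(w^*+Ou)$. Let $q$ be the law of
$$
w^*+O(t^{-a_1}Z_1,\dots,t^{-a_d}Z_d)^T,
$$
conditioned to lie in $W$, where the $Z_i$ are independent standard normal variables. Then $q\in\mathcal G_{\mathcal B}$.

In case (b), every monomial of $g$ has $a\cdot\alpha\ge1$, so $E_qK\le C/t$. The lower bound on $\varphi$ gives $\mathrm{KL}(q\|\varphi)\le\lambda\log t+C$. Thus $G_t(q)\le\lambda\log t+C$.

In case (a), the conditioning event has probability bounded away from zero for $t\ge1$. This is clear if $w^*$ is interior. Otherwise $O$ is diagonal, and $W$ contains a fixed box with a vertex at $w^*$. It follows that $q\le Ct^\lambda$, and hence $\mathrm{KL}(q\|\varphi)\le\lambda\log t+C$.

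It remains to bound $E_qK$. Write $u=(u',u'')$, where $u'$ consists of the coordinates with $a_i>0$, and put
$$
\omega(u)=\sum_{i:\,a_i>0}|u_i|^{1/a_i}.
$$
We claim that
$$
g(u)\le C\omega(u)\qquad\text{whenever }w^*+Ou\in W. \tag{5.6}
$$

Choose $\epsilon>0$ so that $K$ is analytic near the closure of the open $\epsilon$-neighborhood $U$ of $W$. Let $\beta$ be a multi-index in the variables $u'$ with $a\cdot\beta<1$. All Taylor coefficients of $u''\mapsto\partial^\beta g(0,u'')$ at zero vanish. This function therefore vanishes throughout the convex set $\{u'':w^*+O(0,u'')\in U\}$.

If $|u'|<\epsilon$, expand $g$ in $u'$ about $(0,u'')$ to an order $k$ with $k\min_{a_i>0}a_i\ge1$. Each surviving term, including each term of the remainder, is at most a constant times $|(u')^\beta|$ for some $\beta$ with $a\cdot\beta\ge1$. Since $\omega$ is bounded on the region considered,
$$
|(u')^\beta|\le\omega(u)^{a\cdot\beta}\le C\omega(u).
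$$
If $|u'|\ge\epsilon$, then $\omega\ge c$ and $g\le C$. This proves (5.6).

Before conditioning, the mean of $\omega$ is a constant multiple of $1/t$. Hence $E_qK\le C/t$, and the second part of (5.1) follows. ∎

## 6. Proofs of Theorems 4.2 and 4.3

### 6.1. Filtrations

Fix $w\in W_0$. Take a basis $e_1,\dots,e_d$, with each vector in the coordinate space of one block, and weights $a_i\ge0$. These define the *filtration*
$$
V_s=\operatorname{span}\{e_i:a_i\le s\},\qquad s\ge0 .
$$
Its *total weight* is $\sum_ia_i=\int_0^\infty\operatorname{codim}V_s\,ds$.

Say that an analytic map $g$ has *order at least $\gamma$* if every monomial in the Taylor series of $g(w+\sum_iu_ie_i)$ has $a\cdot\alpha\ge\gamma$. Equivalently, for all $k\ge0$,
$$
D^kg(w)(v_1,\dots,v_k)=0\quad\text{whenever }v_j\in V_{s_j}\text{ and }s_1+\dots+s_k<\gamma .
$$
The condition thus depends only on the filtration. Call the filtration *admissible* if $K$ has order at least one.

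Gram–Schmidt orthonormalization within blocks, in order of increasing weight, preserves the filtration. Therefore
$$
\lambda_{\mathcal B}(w):=\min_{O\in\mathcal O}\nu\{S(w,O)\}
$$
is the least total weight of an admissible filtration. It is unchanged by invertible linear reparametrizations that preserve the blocks. By Section 5.1 and compactness of $\mathcal O$, it is lower semicontinuous in $w$.

In both networks, $K$ is a positive multiple of $\|f\|^2$, where $f$ is analytic with values in a Hilbert space. The part of $\|f\|^2$ of lowest weight is the squared norm of the part of $f$ of lowest weight, and so it is nonzero. A filtration is therefore admissible if and only if $f$ has order at least $1/2$.

**Lemma 6.1.** *Let $N$ be a subspace of codimension $\rho$ that contains the kernel of $Df(w)$. Let $\Lambda$ be a continuous linear functional such that the Hessian of $\Lambda f$ at $w$, restricted to $N$, has rank $k$. Then every admissible filtration has total weight at least $\rho/2+k/4$.*

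*Proof.* If $s+s'<1/2$, then $V_s$ and $V_{s'}$ lie in $N$ and are orthogonal with respect to the Hessian. Their codimensions in $N$ consequently sum to at least $k$. Thus
$$
\operatorname{codim}V_s+\operatorname{codim}V_{1/2-s}\ge2\rho+k
$$
for all but finitely many $s\in(0,1/4)$. Integrate over this interval. ∎

The next proof follows Kempf [11].

**Lemma 6.2.** *Let $\Gamma$ be a group of invertible linear maps that preserve the blocks and send admissible filtrations to admissible filtrations. Then some admissible filtration of least total weight is invariant under $\Gamma$.*

*Proof.* Truncating weights at one preserves admissibility, so optimal weights lie in $[0,1]$. The admissible pairs $(O,a)\in\mathcal O\times[0,1]^d$ form a compact set. Among the filtrations of least total weight, we may therefore choose one that minimizes $\sum_ia_i^2$.

This filtration is unique. Indeed, any two filtrations have a common adapted basis in each block. If two distinct minimizers have weights $a\ne a'$ in such a basis, then $(a+a')/2$ is admissible. It has the same total weight and a smaller sum of squares, which is a contradiction.

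The action of $\Gamma$ preserves the multiset of weights, so it fixes the unique minimizer. ∎

### 6.2. Linear networks

Put $k_l=H_l-r$. Let $j$ minimize $k_{j-1}k_j$, and set
$$
\mu=\frac12\Big(r\sum_{l=0}^Lk_l+k_{j-1}k_j\Big).
$$
The theorem asserts that $\lambda_{\rm MF}=\mu+Lr^2/2$ and $\lambda_{\rm G}=\mu+(L+1)r^2/4$.

*Reduction to one point.* Let $\mathcal B$ be either the partition into layers or the single block. A change of bases $A_l\mapsto g_lA_lg_{l-1}^{-1}$, accompanied by $M\mapsto g_LMg_0^{-1}$, replaces $f$ by $g_Lfg_0^{-1}$. It therefore preserves $\lambda_{\mathcal B}(w)$.

By Gabriel's theorem for a chain of linear maps (see [12, Section 2]), the bases can be chosen as disjoint strings of vectors. Within a string, each vector is mapped to the next. The last is mapped to zero, unless it lies in the output space. At a point of $W_0$, exactly $r$ strings run from input to output, and we list these first. Rescaling the vectors of the other strings makes their matrix entries arbitrarily small, while $M$ remains $\operatorname{diag}(I_r,0)$.

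Let $w^\circ$ be the point at which every $A_l$ equals $\operatorname{diag}(I_r,0)$. Lower semicontinuity gives $\lambda_{\mathcal B}(w)\ge\lambda_{\mathcal B}(w^\circ)$. Some point of the original $W_0$ is equivalent to $w^\circ$ under a change of bases. Hence $\lambda_{\mathcal B}=\lambda_{\mathcal B}(w^\circ)$.

*Lower bounds.* Near $w^\circ$, write
$$
A_l=\begin{pmatrix}I_r+P_l&Q_l\\ R_l&T_l\end{pmatrix}.
$$
Apply Lemma 6.2 to the changes of bases $g_l=\operatorname{diag}(g,\gamma_l)$, with $g\in GL(r)$ and $\gamma_l\in GL(k_l)$. These fix $w^\circ$ and $M$.

Each nonzero space of matrices $Q_l$, $R_l$ or $T_l$ is irreducible under this group. When $g=I$ and $\gamma_l=c_lI$, the three spaces are multiplied by $c_{l-1}^{-1}$, $c_l$ and $c_l/c_{l-1}$, respectively, while the $P_l$ are fixed. These characters are all distinct. An invariant filtration therefore gives a constant weight to each of these spaces, say $x_l$, $y_l$ and $z_l$, together with a separate filtration of the space of $(P_1,\dots,P_L)$.

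By setting the other variables to zero, we see that $f$ contains the terms $Q_1$, $R_L$ and $Q_{l+1}R_l$ for $1\le l<L$. With the convention $y_0=x_{L+1}=0$, it follows that
$$
x_{l+1}+y_l\ge1/2\qquad\text{whenever }0\le l\le L\text{ and }rk_l>0 .
$$
Each of $Q_{l+1}$ and $R_l$ has $rk_l$ entries. The $Q$ and $R$ variables thus contribute at least $r\sum_lk_l/2$ to the total weight.

If all $k_l$ are positive, the term $T_L\cdots T_1$ gives $\sum_lz_l\ge1/2$. The $T$ variables then contribute at least $k_{j-1}k_j/2$, a bound that is trivial if some $k_l$ vanishes. The contribution outside the $P$ variables is therefore at least $\mu$.

On the $P$ variables, the map
$$
f_P=(I+P_L)\cdots(I+P_1)-I
$$
must have order at least $1/2$. Its linear part is $\sum_lP_l$.

For the partition into layers, each basis vector lies in one layer and is not annihilated by this linear part. Every weight is then at least $1/2$, for a total of at least $Lr^2/2$. Since the singleton partition is finer, $\lambda_{\rm MF}$ obeys the same lower bound.

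For the single block, use Lemma 6.1 with $N=\{\sum_lP_l=0\}$ and $\Lambda$ the trace. Here $\rho=r^2$. On $N$, the quadratic part of $\operatorname{tr}f_P$ is
$$
\sum_{l<l'}\operatorname{tr}(P_{l'}P_l)=-\tfrac12\sum_l\operatorname{tr}(P_l^2).
$$
Up to a constant, this form is the tensor product of the Euclidean form on $\{x\in\mathbb R^L:\sum_l x_l=0\}$ and the trace form on $r\times r$ matrices. It is therefore nondegenerate, of rank $(L-1)r^2$. The $P$ variables contribute at least
$$
r^2/2+(L-1)r^2/4=(L+1)r^2/4 .
$$

*Upper bound for $\lambda_{\rm MF}$.* We return to the original coordinates. Factor $M=M_2M_1$, where $M_1$ has $r$ rows and $M_2$ has $r$ columns. Take $A_1$ to be $M_1$ padded with zero rows, $A_L$ to be $M_2$ padded with zero columns, and $A_l=\operatorname{diag}(I_r,0)$ otherwise.

Give weight $1/2$ to all entries of $A_j$, to the first $r$ rows of $A_l$ for $l<j$, and to the first $r$ columns of $A_l$ for $l>j$. Give weight zero to the rest. When the entries of weight $1/2$ are held fixed, the product equals $M_2M_1$ whatever the other entries are. So $f$ has order at least $1/2$. The total weight is
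$$
\frac12\Big(H_{j-1}H_j+r\sum_{l<j}H_{l-1}+r\sum_{l>j}H_l\Big)=\mu+\frac{Lr^2}{2},
$$
where the sums run over layers $1\le l\le L$. This also settles the partition into layers.

*Upper bound for $\lambda_{\rm G}$.* At $w^\circ$, give weight $1/4$ to $N$ and weight $1/2$ to a complement of $N$ among the $P$ variables. Then $f_P$ has order at least $1/2$. Also give weight $1/2$ to $T_j$, to $Q_l$ for $l\le j$, and to $R_l$ for $l\ge j$. Give weight zero to the remaining variables.

Consider a product of blocks in the expansion of $A_L\cdots A_1$, other than $(I+P_L)\cdots(I+P_1)$. If its $j$th factor is not $I+P_j$, then that factor has weight $1/2$. Otherwise, look at a nearest factor on either side that is not of the form $I+P_l$. It must be a $Q_l$ with $l<j$ or an $R_l$ with $l>j$, and so it has weight $1/2$. The filtration is therefore admissible, and its total weight is $\mu+(L+1)r^2/4$. ∎

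### 6.3. Tanh networks

Let $f(w)\in L^2$ be the fitted regression function minus the true one, so that $K=\|f\|^2/2$.

At the interior point specified in Section 4, give weight $1/2$ to the $r(p+1)$ coordinates of the true units and to the other $H-r$ coefficients $\theta_h$. Give weight zero to the rest. The map $f$ vanishes when the coordinates of weight $1/2$ are held fixed. Hence $\lambda_{\rm MF}(w)\le(H+rp)/2$ at this point. Both assertions of the theorem will follow once we show that $\lambda_{\rm G}(w)\ge(H+rp)/2$ for every $w\in W_0$.

Write $\psi_b(x)=\tanh(b^Tx)$. Let $b$ range over finitely many nonzero vectors that are distinct up to sign. We claim that the functions $\partial_b^\gamma\psi_b$ with $|\gamma|\le2$, together with $x_1,\dots,x_p$, are linearly independent in $L^2$.

By analyticity, a linear relation holds for all $x$. On the line $x=sv$ it becomes the meromorphic identity
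$$
\sum_b\sum_{k=0}^2s^k\,p_{b,k}(v)\tanh^{(k)}(s\,b^Tv)+s\,p_*(v)=0,
$$
where $p_{b,k}$ is homogeneous of degree $k$ and $p_*$ is linear. For generic $v$, the numbers $|b^Tv|$ are positive and distinct. Only the vector $b$ with the largest of them produces a pole at $s=i\pi/(2b^Tv)$. Since $\tanh^{(k)}$ has a pole of order $k+1$, we get $p_{b,k}(v)=0$ for $k=2,1,0$. Removing this $b$ and repeating proves the claim.

Now fix $w\in W_0$. The linear symmetry $(\theta_h,b_h)\mapsto(-\theta_h,-b_h)$ lets us assume that vectors, fitted or true, which agree up to sign are equal. Group the units into clusters according to the value of $b_h$. By independence, each true unit corresponds to a cluster in which $\sum_h\theta_h\ne0$. Call these $r$ clusters *active*.

Again by independence, every increment $(\dot\theta,\dot b)$ in the kernel of $Df(w)$ satisfies
$$
\sum_h\dot\theta_h=0,\qquad\sum_h\theta_h\dot b_h=0
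$$
in each active cluster. These equations define a subspace $N$ of codimension $r(p+1)$.

Choose $\Lambda$ so that $b\mapsto\Lambda\psi_b$ has gradient $(1,0,\dots,0)$ and zero Hessian at every cluster location. This is possible by independence. At $b=0$, the gradient is $(\Lambda x_1,\dots,\Lambda x_p)$ and the Hessian vanishes automatically. The quadratic part of $\Lambda f$ at $w$ is then
$$
\sum_{h=1}^H\dot\theta_h\,\dot b_{h1}.
$$

On $N$, this form splits over the clusters. An inactive cluster of $k$ units contributes rank $2k$. In an active cluster of $k$ units, the form pairs the spaces $\{\sum_h\dot\theta_h=0\}$ and $\{\sum_h\theta_h\dot b_{h1}=0\}$, each of dimension $k-1$. A vector orthogonal to the first space is constant. It lies in the second only if it is zero, because $\sum_h\theta_h\ne0$. The cluster thus contributes rank $2(k-1)$.

The total rank is $2(H-r)$, and Lemma 6.1 gives
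$$
\lambda_{\rm G}(w)\ge\frac{r(p+1)}2+\frac{H-r}{2}=\frac{H+rp}{2}.\qquad∎
$$
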